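\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{\LARGE\bf Infinitely many solutions for a Schr\"odinger equation with sign-changing potential and nonlinear term: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small {\bf Abstract:} Gu and Zhou proved that a periodic Schr\"odinger equation with a strongly indefinite linear part and an odd, sign-changing nonlinear term has infinitely many geometrically distinct solutions. We give a short, self-contained proof by applying the finite-dimensional Borsuk--Ulam theorem to averages along gradient trajectories. The proof uses no $\tau$-topology, splitting lemma, deformation lemma or index theory. It also removes the Lipschitz condition from the theorem.
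\end{minipage}
\end{center}

\section{Introduction}

This paper deals with the multiplicity of solutions of the periodic Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u),\qquad u\in H^1(\R^N),\quad N\geq2.
\end{equation}
Let $2^*=2N/(N-2)$ if $N\geq3$ and $2^*=+\infty$ if $N=2$. The basic hypotheses are:
\begin{description}
\item[$(\mathrm{V})$] $V$ is continuous and $\Z^N$-periodic, and $0$ belongs to a spectral gap of $L:=-\Delta+V$.
\item[$(\mathrm{f}_1)$] $f$ is continuous, $\Z^N$-periodic in $x$, and $|f(x,t)|\leq C(1+|t|^{p-1})$ for some $C>0$ and $p\in(2,2^*)$.
\item[$(\mathrm{f}_2)$] $f(x,t)=o(t)$ as $t\to0$, uniformly in $x$.
\end{description}

We write $|\cdot|_s$ for the norm of $L^s(\R^N)$. By $(\mathrm V)$, the inner product $\langle u,v\rangle:=\langle|L|^{1/2}u,|L|^{1/2}v\rangle_{L^2}$ defines an equivalent norm $\|\cdot\|$ on $X:=H^1(\R^N)$. The negative and positive spectral subspaces of $L$ give a splitting $X=X^-\oplus X^+$, orthogonal both in $X$ and in $L^2$, with $\dim X^+=\infty$. Let $P$ and $Q$ be the projections onto $X^-$ and $X^+$. With $F(x,t):=\int_0^tf(x,s)\,ds$, the weak solutions of \eqref{eq} are the critical points of
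\[
\varphi(u):=\frac12\|Qu\|^2-\frac12\|Pu\|^2-\int_{\R^N}F(x,u)\,dx .
\]
The \emph{orbit} of $u$ is $\{u(\cdot+a):a\in\Z^N\}$, and solutions with different orbits are said to be \emph{geometrically distinct}.

For odd $f$ satisfying the Ambrosetti--Rabinowitz condition and a Lipschitz condition, Kryszewski and Szulkin \cite{KS} found infinitely many geometrically distinct solutions. They combined an indirect argument of Coti Zelati and Rabinowitz \cite{CZR} with a deformation theory in a weak-strong topology, the $\tau$-topology. Bartsch and Ding \cite{BD} extended this theory. Under a monotonicity condition on $f$, Szulkin and Weth \cite{SW} avoided it by a reduction to the unit sphere of $X^+$. In \cite{KS,SW} one has $F\geq0$. For sign-changing $F$, Chen and Wang \cite{CW} obtained one nontrivial solution (see also \cite{BB}) by adding the following hypothesis.
\begin{description}
\item[$(\mathrm{f}_3)$] Put $\tilde F(x,t):=\frac12tf(x,t)-F(x,t)$. There are $q\in(2,2^*)$ and $\rho,D_1,D_2>0$ such that, for $x\in\R^N$ and $|t|\geq\rho$,
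\[
F(x,t)\geq0,\qquad \tilde F(x,t)\geq D_1|t|^q,\qquad |f(x,t)|\leq D_2|t|^{q-1}.
\]
Moreover $\Lambda:=2\kappa D_2\beta+\theta<\mu_0$, where
\begin{gather*}
\kappa:=\sup_{u\in X\setminus\{0\}}\frac{\max\{|Pu|_q,|Qu|_q\}}{|u|_q},\qquad
\mu_0:=\inf_{u\in X\setminus\{0\}}\frac{\|u\|^2}{|u|_2^2},\\
\beta:=\rho^{q-2}+\frac1{D_1}\sup_{x,\;0<|t|\leq\rho}\frac{|\tilde F(x,t)|}{t^2},\qquad
\theta:=\sup_{x,\;0<|t|\leq\rho}\frac{|f(x,t)|}{|t|}.
\end{gather*}
\end{description}
The model case is $f=|t|^{q-2}t-\varepsilon|t|^{s-2}t$ with $2<s<q<2^*$ and $\varepsilon>0$ small.

Gu and Zhou \cite[Theorem 1.1]{GZ} then obtained infinitely many geometrically distinct solutions under two more hypotheses:
\begin{description}
\item[$(\mathrm{f}_4)$] $f$ is odd in $t$.
\item[$(\mathrm{f}_5)$] For some $\bar c,\varepsilon_0>0$, one has $|f(x,t+s)-f(x,t)|\leq\bar c|s|(1+|t|^{p-1})$ whenever $|s|\leq\varepsilon_0$.
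\end{description}
Their proof rests on a splitting lemma for Palais--Smale sequences, the discreteness of sums of translated solutions, two deformation lemmas in the $\tau$-topology and two pseudo-indexes. Bernini, Bieganowski and Strzelecki \cite{BBS} later proved an abstract multiplicity theorem for sign-changing nonlinear parts, surveyed in \cite{B}. It also applies to problems not considered here. Its proof again uses a profile decomposition, $\tau$-admissible deformations and a pseudo-index.

We prove the theorem of \cite{GZ} without these tools, and without $(\mathrm f_5)$.

\begin{theorem}\label{main}
Assume $(\mathrm V)$ and $(\mathrm f_1)$--$(\mathrm f_4)$. Then \eqref{eq} has infinitely many geometrically distinct solutions.
\end{theorem}

The main step, Lemma \ref{exist}, says that for every bounded, odd, continuous map $\Psi:X\to\R^m$ there is a bounded solution of $u'=-\nabla\varphi(u)$ with
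\[
\inf_{t\geq0}\varphi(u(t))>0\qquad\text{and}\qquad\int_0^\infty e^{-t}\Psi(u(t))\,dt=0 .
\]
If there were only finitely many orbits of solutions, such a trajectory would approach a nonzero critical point and stay away from all other critical points of the same energy. We choose $\Psi$ with one component for each critical value, made of signed bumps around the critical points at that level. One component of the integral then cannot vanish.

Several ingredients come from earlier work. Lemmas \ref{discrete} and \ref{behaviour} adapt the arguments of \cite[Section 2]{SW}, in particular \cite[Lemma 2.14]{SW}. The lower bound in Lemma \ref{H} is a quantitative form of the boundedness of Cerami sequences \cite[Lemma 3.2]{CW}. Galerkin approximation of indefinite functionals is classical (see \cite{BC}), and the set to which we apply the Borsuk--Ulam theorem is that of the symmetric mountain pass theorem \cite[Chapter 9]{R}. Working with bounded trajectories in place of deformations is familiar from Floer theory (see \cite{Ho}). In passing to the limit we compare energy and dissipation as in \cite{SS}, and we differentiate a quadratic form along trajectories as in blow-up arguments \cite{Le}. A related use of the Brezis--Lieb lemma, for minimizing sequences of solutions, appears in \cite[Section 4]{B}.

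Section 2 contains the estimates on $\varphi$. Section 3 contains two lemmas on gradient trajectories, from which Theorem \ref{main} is deduced in Section 4.

\section{Preliminaries}

From now on $(\mathrm V)$ and $(\mathrm f_1)$--$(\mathrm f_4)$ are assumed. We use three classical results.
\begin{itemize}
\item \emph{The Borsuk--Ulam theorem} (see \cite[Chapter 7]{R}). If $\Omega$ is a bounded, open, symmetric neighborhood of $0$ in $\R^{d+1}$, then every odd continuous map $\partial\Omega\to\R^d$ has a zero.
\item \emph{The Brezis--Lieb lemma} \cite{BL}. If $\{u_n\}$ is bounded in $L^q$ and $u_n\to u$ a.e., then $|u_n|_q^q=|u|_q^q+|u_n-u|_q^q+o(1)$.
\item \emph{Lions' lemma} (see \cite[Lemma 1.21]{W}). If $\{u_n\}$ is bounded in $X$ and $\sup_{y}\int_{|x-y|<1}u_n^2\,dx\to0$, then $|u_n|_q\to0$.
\end{itemize}

Considering $|t|\leq\rho$ and $|t|\geq\rho$ separately, we get from $(\mathrm f_3)$ that for all $x$ and $t$
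\begin{equation}\label{point}
|f(x,t)|\leq\theta|t|+D_2|t|^{q-1},\qquad \tilde F(x,t)\geq D_1\big(|t|^q-\beta t^2\big).
\end{equation}
In view of $(\mathrm f_2)$, for each $\varepsilon>0$ there is therefore $C_\varepsilon$ with
\begin{equation}\label{growth}
|f(x,t)|\leq\varepsilon|t|+C_\varepsilon|t|^{q-1}.
\end{equation}
Put $J:=Q-P$. Then $\|Ju\|=\|u\|$, $|Ju|_2=|u|_2$ and $|Ju|_q\leq2\kappa|u|_q$. The functional $\varphi$ is even and of class $C^1$, with
\[
\langle\nabla\varphi(u),v\rangle=\langle Ju,v\rangle-\int_{\R^N}f(x,u)v\,dx .
\]
By \eqref{growth} and the Sobolev and Rellich theorems, $\varphi$ and $\nabla\varphi$ are bounded on bounded sets, and $u_n\rightharpoonup u$ implies $\nabla\varphi(u_n)\rightharpoonup\nabla\varphi(u)$. Integer translations preserve $\|\cdot\|$ and $\varphi$. We set
\[
\K:=\{z\in X:\nabla\varphi(z)=0\},\qquad B(z,\varepsilon):=\{v\in X:\|v-z\|<\varepsilon\}.
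\]
Since $\Lambda<\mu_0$, an equivalent Hilbert norm $\|\cdot\|_*$ on $X$ is given by
\[
\|u\|_*^2:=\|u\|^2-\Lambda|u|_2^2\geq2c_0\|u\|^2,\qquad c_0:=\tfrac12(1-\Lambda/\mu_0)>0 .
\]

\begin{lemma}\label{geom}
Let $Y\subset X^+$ be a finite-dimensional subspace and $E:=X^-\oplus Y$.
\begin{description}
\item[(i)] There are $r,b>0$ such that $\varphi(u)\geq2b$ for all $u\in X^+$ with $\|u\|=r$.
\item[(ii)] $\sup_E\varphi<\infty$, and $\varphi(u)\to-\infty$ as $\|u\|\to\infty$ in $E$.
\item[(iii)] If $u_n\rightharpoonup u$ in $E$, then $\varphi(u_n)\leq\varphi(u)-c_0\|u_n-u\|^2+o(1)$.
\end{description}
\end{lemma}

\begin{proof}
By \eqref{growth}, $\varphi(u)\geq\frac14\|u\|^2-C\|u\|^q$ on $X^+$, which gives (i).

Let $G(x,t):=F(x,t)+\frac\Lambda2t^2$. By $(\mathrm f_3)$ we have $F\geq-\frac\theta2t^2$ everywhere, so $G\geq\frac12(\Lambda-\theta)t^2$, where $\Lambda>\theta$. For $t\geq\rho$ we have $\partial_t(F/t^2)=2\tilde F/t^3\geq2D_1t^{q-3}$. Since $F$ is even in $t$ and $F(x,\rho)\geq0$, it follows that $F\geq\frac{2D_1}{q-2}(|t|^q-\rho^{q-2}t^2)$ for $|t|\geq\rho$. These two bounds give $G(x,t)\geq c|t|^q$ for all $x,t$ and some $c>0$. As $X^-$ and $X^+$ are orthogonal in $L^2$,
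\begin{equation}\label{shift}
\varphi(u)=\frac12\big(\|Qu\|^2+\Lambda|Qu|_2^2\big)-\frac12\|Pu\|_*^2-\int_{\R^N}G(x,u)\,dx .
\end{equation}
Hence $\varphi(u)\leq\|Qu\|^2-c_0\|Pu\|^2-c\kappa^{-q}|Qu|_q^q$. This proves (ii), because all norms on $Y$ are equivalent.

In (iii) we have $Qu_n\to Qu$, so $\|Pu_n\|_*^2=\|Pu\|_*^2+\|u_n-u\|_*^2+o(1)$. Fatou's lemma, applied along a.e.\ convergent subsequences, gives $\liminf\int G(x,u_n)\,dx\geq\int G(x,u)\,dx$. Now (iii) follows from \eqref{shift}.
\end{proof}

\begin{remark}
{\rm Formula \eqref{shift} shows in the same way that $\limsup\varphi(u_n)\leq\varphi(u)$ whenever $Qu_n\to Qu$ and $Pu_n\rightharpoonup Pu$. So under $(\mathrm f_3)$ the upper semicontinuity used in \cite{KS} still holds, although $F$ may change sign.}
\end{remark}

The next lemma will provide compactness. Define a bounded self-adjoint operator $A$ and a functional $H$ on $X$ by
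\begin{equation}\label{defH}
Au:=\frac12u-\lambda Ju,\quad \lambda:=\frac{D_1}{2\kappa D_2},\qquad H(u):=\varphi(u)-\langle\nabla\varphi(u),Au\rangle .
\end{equation}

\begin{lemma}\label{H}
$H(u)\geq2c_0\lambda\|u\|^2$ for all $u\in X$, and $H$ is weakly sequentially lower semicontinuous.
\end{lemma}

\begin{proof}
By \eqref{point} and Young's inequality, for all $t,s\in\R$,
\begin{align*}
\lambda f(x,t)s&\leq\lambda\theta|ts|+D_1|t|^{q-1}\Big|\frac s{2\kappa}\Big|\\
&\leq\frac{\lambda\theta}2(t^2+s^2)+D_1|t|^q-\frac{D_1}q\Big(|t|^q-\Big|\frac s{2\kappa}\Big|^q\Big)\\
&\leq\frac{\lambda\theta}2(t^2+s^2)+\tilde F(x,t)+D_1\beta t^2-\frac{D_1}q\Big(|t|^q-\Big|\frac s{2\kappa}\Big|^q\Big).
\end{align*}
Let $W(x,t,s)$ be the last line minus $\lambda f(x,t)s$. It is continuous and nonnegative. Also $\Gamma(u):=|u|_q^q-(2\kappa)^{-q}|Ju|_q^q$ is nonnegative on $X$. Using $|Ju|_2=|u|_2$ and $\lambda\theta+D_1\beta=\lambda\Lambda$, we obtain
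\begin{align*}
H(u)&=\lambda\|u\|^2+\int_{\R^N}\big(\tilde F(x,u)-\lambda f(x,u)Ju\big)\,dx\\
&=\lambda\|u\|_*^2+\int_{\R^N}W(x,u,Ju)\,dx+\frac{D_1}q\,\Gamma(u).
\end{align*}
This gives the lower bound.

Let $u_n\rightharpoonup u$. We pass to a subsequence along which $H(u_n)$ tends to its lower limit and $u_n\to u$, $Ju_n\to Ju$ a.e. In the last formula, the first term is weakly lower semicontinuous, and Fatou's lemma applies to the second. For the third, the Brezis--Lieb lemma gives
\[
\Gamma(u_n)=\Gamma(u)+\Gamma(u_n-u)+o(1)\geq\Gamma(u)+o(1).
\]
Hence $\liminf H(u_n)\geq H(u)$.
\end{proof}

For $\delta>0$, we call $\K$ \emph{$\delta$-separated} if $\|z-z'\|\geq\delta$ for all distinct $z,z'\in\K$.

\begin{lemma}\label{discrete}
Let $\K$ be $\delta$-separated. Let $\{v_n\}$ and $\{w_n\}$ be bounded sequences with $\nabla\varphi(v_n)\to0$, $\nabla\varphi(w_n)\to0$ and $\limsup\|v_n-w_n\|<\delta$. Then $\|v_n-w_n\|\to0$.
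\end{lemma}

\begin{proof}
Put $h_n:=v_n-w_n$ and suppose that $|h_n|_q\not\to0$. By Lions' lemma and Rellich's theorem there are $a_n\in\Z^N$ such that, along a subsequence, $v_n(\cdot+a_n)\rightharpoonup v$ and $w_n(\cdot+a_n)\rightharpoonup w$ with $v\neq w$. The weak continuity of $\nabla\varphi$ gives $v,w\in\K$. But $\|v-w\|\leq\limsup\|h_n\|<\delta$, a contradiction.

Thus $|Jh_n|_q\leq2\kappa|h_n|_q\to0$. By \eqref{growth} and H\"older's inequality,
\begin{align*}
\|h_n\|^2&=\langle\nabla\varphi(v_n)-\nabla\varphi(w_n),Jh_n\rangle+\int_{\R^N}\big(f(x,v_n)-f(x,w_n)\big)Jh_n\,dx\\
&\leq o(1)+C\varepsilon+CC_\varepsilon|Jh_n|_q ,
\end{align*}
with $C$ independent of $n$ and $\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Two trajectory lemmas}

By a \emph{trajectory} we mean a map $u\in C^1([0,\infty),X)$ with $u'=-\nabla\varphi(u)$. It satisfies
\begin{equation}\label{energy}
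\varphi(u(t_1))-\varphi(u(t_2))=\int_{t_1}^{t_2}\|u'\|^2\,dt,\qquad0\leq t_1\leq t_2 .
\end{equation}
Since $\nabla\varphi$ is only known to be continuous, we do not assume that it generates a flow. The first lemma constructs the trajectories we need, and requires no hypothesis on $\K$.

\begin{lemma}\label{exist}
Let $b$ be as in Lemma \ref{geom}, let $m\geq1$, and let $\Psi:X\to\R^m$ be bounded, odd and continuous. Then there is a bounded trajectory $u$ such that
\[
\varphi(u(t))\geq b\quad\text{for all }t\geq0,\qquad\int_0^\infty e^{-t}\Psi(u(t))\,dt=0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: finite-dimensional trajectories.}
Fix $Y\subset X^+$ with $\dim Y=m+1$ and let $E:=X^-\oplus Y$. By Lemma \ref{geom}(ii), $M:=b+\sup_E\varphi$ is finite, and there is $R>r$ such that $\varphi(v)\leq-b$ for $v\in E$ with $\|v\|\geq R$.

Choose increasing sequences of finite-dimensional subspaces $X_n^\pm\subset X^\pm$, $n\geq1$, whose unions are dense in $X^\pm$, with $Y\subset X_1^+$. Let $\Pi_n$ be the orthogonal projection of $X$ onto $X_n:=X_n^-\oplus X_n^+$. Take an even function $\varphi_n\in C^\infty(X_n)$ with
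\begin{equation}\label{approx}
|\varphi_n-\varphi|+\|\nabla\varphi_n-\Pi_n\nabla\varphi\|\leq b/n\qquad\text{on }X_n .
\end{equation}
To obtain it, split the $C^1$ function $\varphi|_{X_n}$ by a smooth partition of unity with compact supports, mollify the $j$-th piece with $C^1$ error at most $2^{-j}b/n$, sum over $j\geq1$, and take the even part.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[b,\infty)$. Let $\eta_n(t,v)$ solve the ordinary differential equation
\[
\eta'=-\chi(\varphi_n(\eta))\nabla\varphi_n(\eta),\qquad\eta(0)=v\in X_n .
\]
Points with $\varphi_n\leq0$ are stationary. Every other solution stays in $\{\varphi_n>0\}$ and satisfies $\|\eta'\|^2\leq-\frac d{dt}\varphi_n(\eta)$, whence $\|\eta_n(t,v)-v\|^2\leq t\varphi_n(v)$. So $\eta_n$ is defined for all $t\geq0$. It is continuous, and odd in $v$.

The set
\[
\Omega_n:=\{v\in X_n^-\oplus Y:\|\eta_n(n,v)\|<r\}
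\]
is an open symmetric neighborhood of $0$ in $X_n^-\oplus Y$. It is bounded, because the points of this space with $\|v\|\geq R$ are stationary. By the Borsuk--Ulam theorem, the odd continuous map
\[
\partial\Omega_n\to X_n^-\times\R^m,\qquad v\mapsto\Big(P\eta_n(n,v),\ \int_0^ne^{-t}\Psi(\eta_n(t,v))\,dt\Big)
\]
has a zero $v_n$. Put $u_n(t):=\eta_n(t,v_n)$ for $0\leq t\leq n$. Then $u_n(n)\in X^+$ and $\|u_n(n)\|=r$, so $\varphi_n(u_n(n))\geq b$ by Lemma \ref{geom}(i) and \eqref{approx}. Since $u_n(0)\in E$ and $\varphi_n(u_n(t))$ is nonincreasing, we have
\begin{gather}
b\leq\varphi_n(u_n)\leq M\quad\text{and}\quad u_n'=-\nabla\varphi_n(u_n)\quad\text{on }[0,n],\label{un}\\
\int_0^n\|u_n'\|^2\,dt\leq M,\qquad\int_0^ne^{-t}\Psi(u_n(t))\,dt=0.\label{un2}
\end{gather}

\emph{Step 2: a weak limit.}
Since $AX_n\subset X_n$, it follows from \eqref{defH}, \eqref{approx} and \eqref{un} that
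\begin{equation}\label{virial}
\big|H(u_n)-\varphi(u_n)-\langle u_n',Au_n\rangle\big|\leq\frac bn\|Au_n\|\qquad\text{on }[0,n].
\end{equation}
With the lower bound of Lemma \ref{H} and $\varphi(u_n)\leq M+b$, this gives $\|u_n(t)\|\leq C(1+\|u_n'(t)\|)$, where $C$ is independent of $n$ and $t$. By \eqref{un2}, every interval of length one in $[0,n]$ contains a point $s$ with $\|u_n'(s)\|^2\leq M$, and $\|u_n(t)-u_n(s)\|^2\leq M$ for all $t$ in that interval. Hence $u_n(t)$ is bounded uniformly in $n$ and $t$. By \eqref{approx} and \eqref{un}, so is $u_n'(t)$.

Pass to a subsequence such that $u_n(t)$ converges weakly for every rational $t\geq0$. The $u_n$ are uniformly Lipschitz, so $u_n(t)\rightharpoonup u(t)$ for every $t\geq0$, where $u$ is bounded and Lipschitz. Since $\nabla\varphi$ is weakly continuous and $\Pi_nh\to h$ for each $h\in X$, we get $u_n'(t)\rightharpoonup-\nabla\varphi(u(t))$ for every $t$. Testing with $h\in X$ and using dominated convergence, we find
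\[
u(t)=u(0)-\int_0^t\nabla\varphi(u(s))\,ds .
\]
Thus $u$ is a bounded trajectory, and $u_n'(t)\rightharpoonup u'(t)$ for every $t$.

\emph{Step 3: the convergence is strong.}
Put $w_n:=u_n-u$. Suppose that, for some $t_0\geq0$, $\|w_n(t_0)\|$ stays away from $0$ along a subsequence. Since $\|w_n(t_0)\|\leq\|w_n(0)\|+(t_0\int_0^{t_0}\|w_n'\|^2ds)^{1/2}$, there is $\gamma>0$ such that, along this subsequence,
\[
c_0\|w_n(0)\|^2+\int_0^{t_0}\|w_n'\|^2\,ds\geq\gamma .
\]
Fix $t\geq t_0$. By dominated convergence $\int_0^t\langle w_n',u'\rangle\,ds\to0$. Hence \eqref{approx}, \eqref{un}, Lemma \ref{geom}(iii) and \eqref{energy} give
\begin{align*}
\varphi(u_n(t))&=\varphi(u_n(0))-\int_0^t\|u_n'\|^2\,ds+o(1)\\
&\leq\varphi(u(0))-c_0\|w_n(0)\|^2-\int_0^t\big(\|u'\|^2+\|w_n'\|^2\big)\,ds+o(1)\\
&\leq\varphi(u(t))-\gamma+o(1).
\end{align*}
As $H$ is weakly lower semicontinuous, it follows that
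\[
\liminf_{n\to\infty}\,(H-\varphi)(u_n(t))\geq(H-\varphi)(u(t))+\gamma\qquad\text{for all }t\geq t_0 .
\]
These functions of $t$ are uniformly bounded. By Fatou's lemma, for every $T>t_0$,
\begin{equation}\label{contra}
\gamma(T-t_0)\leq\liminf_{n\to\infty}\int_{t_0}^T(H-\varphi)(u_n)\,dt-\int_{t_0}^T(H-\varphi)(u)\,dt .
\end{equation}
By \eqref{virial}, the first integral equals $\frac12\langle Au_n,u_n\rangle\big|_{t_0}^T+o(1)$ as $n\to\infty$. By \eqref{defH}, the second equals $\frac12\langle Au,u\rangle\big|_{t_0}^T$. So, by Step 2, the right side of \eqref{contra} is bounded independently of $T$. This is impossible for large $T$.

Therefore $u_n(t)\to u(t)$ in $X$ for every $t\geq0$. Now \eqref{approx} and \eqref{un} give $\varphi(u(t))\geq b$, and dominated convergence in \eqref{un2} gives $\int_0^\infty e^{-t}\Psi(u(t))\,dt=0$.
\end{proof}

The second lemma describes the trajectories when the critical points are separated.

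\begin{lemma}\label{behaviour}
Let $\K$ be bounded and $\delta$-separated.
\begin{description}
\item[(i)] For every bounded trajectory $u$ there are $z\in\K$ and $t_j\to\infty$ with $u(t_j)\to z$.
\item[(ii)] There is $\varepsilon\in(0,\delta/4)$ with the following property: if $z,z'\in\K$ are distinct and $\varphi(z)=\varphi(z')$, then no trajectory meets both $B(z,\varepsilon)$ and $B(z',\varepsilon)$.
\end{description}
\end{lemma}

\begin{proof}
(i) By \eqref{energy}, $\int_0^\infty\|u'\|^2dt<\infty$. So there are $t_j\in[j,j+1]$ such that $v_j:=u(t_j)$ satisfies $\nabla\varphi(v_j)\to0$. Moreover
\[
\|v_{j+1}-v_j\|^2\leq2\int_j^{j+2}\|u'\|^2\,dt\to0 .
\]
Suppose that $\{v_j\}$ is not a Cauchy sequence. Then there is $\alpha\in(0,\delta)$ such that for every $j$ there is a least index $l(j)>j$ with $\|v_{l(j)}-v_j\|\geq\alpha$. By minimality,
\[
\alpha\leq\|v_{l(j)}-v_j\|\leq\alpha+\|v_{l(j)}-v_{l(j)-1}\|\to\alpha ,
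\]
contrary to Lemma \ref{discrete}. So $\{v_j\}$ converges, and its limit lies in $\K$.

(ii) For $z\in\K$ let $S_z:=\{v\in X:\delta/4\leq\|v-z\|\leq\delta/2\}$. Lemma \ref{discrete}, applied with $w_n\in\K$, shows that there is $\sigma>0$ such that $\|\nabla\varphi\|\geq\sigma$ on every $S_z$. Since $\varphi$ is Lipschitz on bounded sets, we can choose $\varepsilon\in(0,\delta/4)$ such that
\[
|\varphi(v)-\varphi(z)|<\sigma\delta/8\qquad\text{for all }z\in\K,\ v\in B(z,\varepsilon).
\]
Suppose that a trajectory has $u(t_1)\in B(z,\varepsilon)$ and $u(t_2)\in B(z',\varepsilon)$, with $z,z'$ as in the statement and, say, $t_1<t_2$. Then it crosses $S_z$ from the inner to the outer sphere during some interval $I\subset[t_1,t_2]$. By \eqref{energy},
\[
\frac{\sigma\delta}4>\varphi(u(t_1))-\varphi(u(t_2))\geq\sigma\int_I\|u'\|\,dt\geq\frac{\sigma\delta}4 ,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

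\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\K$ consists of finitely many orbits. Then $\K$ is bounded, and $\varphi$ takes finitely many values $d_1,\dots,d_m$ on $\K$. If $z,z'$ belong to a fixed finite set of representatives of the orbits and are not both zero, then
\[
\|z-z'(\cdot+a)\|^2\to\|z\|^2+\|z'\|^2>0\qquad\text{as }|a|\to\infty,\ a\in\Z^N,
\]
because $z'(\cdot+a)\rightharpoonup0$. As integer translations are isometries, $\K$ is therefore $\delta$-separated for some $\delta>0$. Let $\varepsilon$ be given by Lemma \ref{behaviour}(ii).

Choose signs $\omega(z)\in\{-1,1\}$ for $z\in\K\setminus\{0\}$ with $\omega(-z)=-\omega(z)$, and put $\omega(0):=0$. Define $\Psi=(\Psi_1,\dots,\Psi_m):X\to\R^m$ by
\[
\Psi_i(v):=\sum_{z\in\K,\ \varphi(z)=d_i}\omega(z)\max\{0,\varepsilon-\|v-z\|\}.
\]
The balls $B(z,\varepsilon)$, $z\in\K$, are at mutual distance at least $\delta/2$, so $\Psi$ is bounded and continuous. It is odd because $\varphi$ is even. Let $u$ be the trajectory that Lemma \ref{exist} provides for this $\Psi$.

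By Lemma \ref{behaviour}(i), $u(t_j)\to z\in\K$ for some $t_j\to\infty$. Since $\varphi(z)\geq b$, we have $z\neq0$. Let $\varphi(z)=d_i$. The trajectory meets $B(z,\varepsilon)$, so by Lemma \ref{behaviour}(ii) it meets no other ball $B(z',\varepsilon)$ with $z'\in\K$ and $\varphi(z')=d_i$. Consequently
\[
0=\omega(z)\int_0^\infty e^{-t}\Psi_i(u(t))\,dt=\int_0^\infty e^{-t}\max\{0,\varepsilon-\|u(t)-z\|\}\,dt>0 .
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
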